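\documentclass[parskip=half,fontsize=11pt]{scrartcl}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3cm,bottom=4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks

\title{A Short Proof of the A-Posteriori Estimate for the Deep BSDE Method under Strong Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bender and Flierl~\cite{BF} recently showed that the terminal loss of the deep BSDE method controls its $L^2$-error for a class of strongly coupled forward-backward stochastic differential equations (FBSDEs). We give a short, self-contained proof of their theorem. It consists of It\^o's formula along the Euler scheme, one backward Gronwall argument and one forward Gronwall argument. The proof also yields more: the squared error is at most a constant times the sum of the terminal loss and the mesh size, with one constant for all initial values and all square-integrable adapted controls. Neither ellipticity nor H\"older continuity of the Hessian of the decoupling field is needed.

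\medskip
\noindent\emph{Keywords}: a-posteriori estimate, decoupling field, deep BSDE, strong coupling

\medskip
\noindent\emph{MSC 2020}: 60H10, 60H35, 65C30
\end{abstract}

\section{Introduction}
This paper is concerned with error bounds for approximate solutions of the forward-backward stochastic differential equation (FBSDE)
\begin{align}\label{eq:FBSDE}
\left\{\begin{aligned}
X_t&=x_0+\int_0^tb(s,X_s,Y_s,Z_s)\dd s+\int_0^t\sigma(s,X_s,Y_s)\dd W_s,\\
Y_t&=g(X_T)-\int_t^TF(s,X_s,Y_s,Z_s)\dd s-\int_t^TZ_s\dd W_s
\end{aligned}\right.
\end{align}
on an interval $[0,T]$ of arbitrary length. Here $x_0\in\R^d$, the coefficients are deterministic, and $W$ is a $d$-dimensional Brownian motion with augmented natural filtration $(\mathcal F_t)$. The unknowns $X$, $Y$ and $Z$ take values in $\R^d$, in $\R$ and in the space $(\R^d)^*$ of row vectors. They are required to be progressively measurable, with $X$ and $Y$ continuous and $\E[\sup_t(|X_t|^2+|Y_t|^2)+\int_0^T|Z_t|^2\dd t]<\infty$.

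The deep BSDE method of E, Han and Jentzen~\cite{EHJ,HJE} simulates both equations forward in time by the Euler scheme. It trains the initial value of $Y$ and the control $Z$ so as to minimize the terminal loss, i.\,e., the mean squared violation of the condition $Y_T=g(X_T)$. An a-posteriori estimate guarantees that a small loss entails a small error. Such estimates are due to Bender and Steiner~\cite{BS} for decoupled equations. For coupled equations they were obtained by Han and Long~\cite{HL} and by Negyesi, Huang and Oosterlee~\cite{NHO} under smallness or monotonicity conditions. Conditions of these kinds also underlie the convergence results in \cite{CLX,RSZ,Zhang}.

A different approach assumes that the associated quasi-linear parabolic partial differential equation (PDE) has a regular solution $u$. Jiang and Li~\cite{JL} follow it when $b$ does not depend on $Z$ and $\sigma$ does not depend on $Y$. Bender and Flierl~\cite[Theorem~3.1]{BF} treat the full system~\eqref{eq:FBSDE} with no restriction on the strength of the coupling. Their proof, the only one we are aware of, builds an auxiliary decoupled FBSDE with a $(d+1)$-dimensional forward part and a truncated generator involving $\sigma^{-1}$, $u_x$ and $u_{xx}$. They establish the regularity and well-posedness of this system, bound the Euler error of its forward part, apply the theorem of~\cite{BS} to it, and finally compare it with~\eqref{eq:FBSDE}.

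We show that no auxiliary system is needed. Let $(\bar X,\bar Y)$ be the continuous interpolation of the Euler scheme itself, and consider the defect
\begin{align*}
D_t=\bar Y_t-u(t,\bar X_t).
\end{align*}
The terminal loss equals $\E[D_T^2]$. By the PDE, the drift of $D$ is bounded in terms of the value of $D$ at the last grid point, the diffusion coefficient of $D$, and a small remainder. Hence $D$ can be estimated backward in time without reference to the true solution, and afterwards $X-\bar X$ can be estimated forward in time. The second estimate does not feed back into the first, so no smallness condition arises.

The use of such a defect is not new. It is the idea behind the uniqueness proof in the four-step scheme of Ma, Protter and Yong~\cite{MPY}. The closest argument to ours is in Jiang and Li~\cite[Section~3]{JL}, who carry out the backward and the forward estimate in continuous time for their class of equations and credit Cvitani\'c and Zhang~\cite{CZ} for the inspiration. The auxiliary system of~\cite{BF} is also solved by evaluating $u$ along a controlled forward process. Expanding a PDE solution along an Euler scheme is likewise a classical device; see Talay and Tubaro~\cite{TT} and, for coupled FBSDEs, Delarue and Menozzi~\cite{DM}. Both \cite{BF} and~\cite{JL}, however, pass through a controlled system in continuous time and then discretize it, which requires regularity of the control. Our contribution is to omit this passage. Lemma~\ref{lem:pointwise}(c) below allows us to work with the scheme directly, in such a way that the discretization error enters only through the increments of $\bar X$, whose coefficients are bounded.

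Section~\ref{sec:setting} contains the assumptions, three pointwise inequalities and, for completeness, the well-posedness of~\eqref{eq:FBSDE}. The estimate is stated in Section~\ref{sec:result}, where we also deduce the theorem of Bender and Flierl from it. Section~\ref{sec:proof} is devoted to its proof.

\section{Setting and Standing Assumptions}\label{sec:setting}
Vectors carry the Euclidean norm and matrices the Frobenius norm, both written $|\cdot|$. We equip $S\coloneqq[0,T]\times\R^d\times\R\times(\R^d)^*$ with the metric
\begin{align*}
\delta\bigl((t,x,y,z),(t',x',y',z')\bigr)\coloneqq|t-t'|^{1/2}+|x-x'|+|y-y'|+|z-z'|.
\end{align*}
We regard $b$, $\sigma$ and $F$ as functions on $S$ with values in $\R^d$, $\R^{d\times d}$ and $\R$, where $\sigma$ does not depend on $z$. From now on, the following two assumptions hold with some constant $K\geq1$.

\begin{assumption}\label{ass:coeff}
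The functions $b$, $\sigma$ and $F$ are Lipschitz continuous with respect to $\delta$ with constant $K$, and $|b|,|\sigma|\leq K$.
\end{assumption}

\begin{assumption}\label{ass:PDE}
There is a function $u\in C^{1,2}([0,T]\times\R^d)$ with the following properties.
\begin{itemize}
\item[(a)] Write the gradient $u_x$ as a row vector and set
\begin{align*}
v(t,x)\coloneqq u_x(t,x)\sigma(t,x,u(t,x)),\qquad U(t,x)\coloneqq(t,x,u(t,x),v(t,x))\in S.
\end{align*}
Then $u(T,\cdot)=g$ and
\begin{align}\label{eq:PDE}
u_t+u_xb(U)+\tfrac12\mathrm{tr}\bigl[u_{xx}(\sigma\sigma^\top)(U)\bigr]=F(U)\quad\text{on }[0,T]\times\R^d.
\end{align}
\item[(b)] We have $|u_x|,|u_{xx}|\leq K$, and $|u(t,x)-u(t',x')|\leq K(|t-t'|^{1/2}+|x-x'|)$ for all $(t,x)$ and $(t',x')$.
\end{itemize}
\end{assumption}

\begin{remark}\label{rem:assumptions}
All these conditions are among those of \cite[Assumptions~2.1 and~2.4]{BF}. In the notation used there, one may take
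\begin{align*}
K=\max\{1,H_b,H_\sigma,H_F,H_u,K_b,K_\sigma,K_{u_x},K_{u_{xx}}\}.
\end{align*}
Bender and Flierl assume in addition that $\sigma$ has a bounded inverse, that $u_x$ is $\frac12$-H\"older continuous in $t$, and that $u_{xx}$ is $\frac\alpha2$-H\"older continuous in $t$ and $\alpha$-H\"older continuous in $x$ for some $\alpha\in(0,1]$. We use none of these three conditions.
\end{remark}

For $(t,x)\in[0,T]\times\R^d$ and $p=(t',x',y',z')\in S$, define
\begin{align*}
\beta(t,x,p)&\coloneqq F(p)-u_t(t,x)-u_x(t,x)b(p)-\tfrac12\mathrm{tr}\bigl[u_{xx}(t,x)(\sigma\sigma^\top)(p)\bigr],\\
\gamma(t,x,p)&\coloneqq z'-u_x(t,x)\sigma(p).
\end{align*}
These will be the drift and the diffusion coefficient of the defect. Both vanish at $p=U(t,x)$, by~\eqref{eq:PDE} and by the definition of $v$.

\begin{lem}\label{lem:pointwise}
Let $\kappa\coloneqq5K^3$. For all $(t,x)\in[0,T]\times\R^d$ and $p=(t',x',y',z')\in S$,
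\begin{itemize}
\item[(a)] $\delta(U(t,x),U(t,x'))\leq\kappa|x-x'|$,
\item[(b)] $|\beta(t,x,p)|\leq\kappa\,\delta(p,U(t,x))$,
\item[(c)] $\delta(p,U(t,x))\leq\kappa\bigl(|t-t'|^{1/2}+|x-x'|+|y'-u(t',x')|+|\gamma(t,x,p)|\bigr)$.
\end{itemize}
\end{lem}
\begin{proof}
(a) The two factors of $v(t,\cdot)$ are bounded by $K$ and have Lipschitz constants $K$ and $K(1+K)$. So $v(t,\cdot)$ has Lipschitz constant $K^2+K^2(1+K)\leq3K^3$, and $1+K+3K^3\leq\kappa$.

(b) Put $q\coloneqq U(t,x)$. We subtract $\beta(t,x,q)=0$ and use $|\mathrm{tr}[AB]|\leq|A||B|$ to get
\begin{align*}
|\beta(t,x,p)|&\leq|F(p)-F(q)|+K|b(p)-b(q)|+\tfrac K2\bigl|(\sigma\sigma^\top)(p)-(\sigma\sigma^\top)(q)\bigr|.
\end{align*}
Since $|(\sigma\sigma^\top)(p)-(\sigma\sigma^\top)(q)|\leq2K|\sigma(p)-\sigma(q)|$, this is at most $(K+K^2+K^3)\,\delta(p,q)$.

(c) By Assumption~\ref{ass:PDE}(b),
\begin{align*}
r\coloneqq|t-t'|^{1/2}+|x-x'|+|y'-u(t,x)|\leq(1+K)\bigl(|t-t'|^{1/2}+|x-x'|+|y'-u(t',x')|\bigr).
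\end{align*}
As $\sigma$ does not depend on $z$, we have $|\sigma(p)-\sigma(q)|\leq Kr$. The identity
\begin{align*}
z'-v(t,x)=\gamma(t,x,p)+u_x(t,x)\bigl(\sigma(p)-\sigma(q)\bigr)
\end{align*}
therefore gives $\delta(p,q)=r+|z'-v(t,x)|\leq(1+K^2)r+|\gamma(t,x,p)|$. Finally, $(1+K)(1+K^2)\leq\kappa$.
\end{proof}

Now let $P$ be a progressively measurable $S$-valued process with $\E[\int_0^T|P_t|^2\dd t]<\infty$, and denote its $z$-component by $P^z$. For $y_0\in\R$, put
\begin{align}\label{eq:bar}
\bar X_t\coloneqq x_0+\int_0^tb(P_s)\dd s+\int_0^t\sigma(P_s)\dd W_s,\qquad
\bar Y_t\coloneqq y_0+\int_0^tF(P_s)\dd s+\int_0^tP^z_s\dd W_s.
\end{align}
By It\^o's formula, the defect $D_t\coloneqq\bar Y_t-u(t,\bar X_t)$ satisfies
\begin{align}\label{eq:Ito}
\mathrm dD_t=\beta_t\dd t+\gamma_t\dd W_t,\qquad D_T=\bar Y_T-g(\bar X_T),
\end{align}
where $\beta_t\coloneqq\beta(t,\bar X_t,P_t)$ and $\gamma_t\coloneqq\gamma(t,\bar X_t,P_t)$. The functions $b$, $\sigma$, $u_x$ and $v$ are bounded, while $F$ and $u$ grow at most linearly. Together with Lemma~\ref{lem:pointwise}(b), this shows that $\E[\sup_tD_t^2+\int_0^T(\beta_t^2+|\gamma_t|^2)\dd t]<\infty$.

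The next result is the four-step scheme of~\cite{MPY}; compare \cite[Theorem~2.8]{BF}. It serves only to identify the solution, and we include the classical argument so that nothing has to be imported.

\begin{theorem}\label{thm:wellposed}
Equation~\eqref{eq:FBSDE} has exactly one solution, where $Z$ is determined up to a $\mathrm dt\otimes\mathbb P$-null set. It satisfies $(t,X_t,Y_t,Z_t)=U(t,X_t)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:pointwise}(a), the equation
\begin{align}\label{eq:SDE}
\mathrm dX_t=b(U(t,X_t))\dd t+\sigma(U(t,X_t))\dd W_t,\qquad X_0=x_0,
\end{align}
has bounded coefficients that are uniformly Lipschitz in space, and hence a unique solution $X$. For $P_t=U(t,X_t)$ and $y_0=u(0,x_0)$, we get $\bar X=X$, $D_0=0$, $\beta_t=0$ and $\gamma_t=0$. Thus $D=0$ by~\eqref{eq:Ito}, so $(X_t,u(t,X_t),v(t,X_t))$ solves~\eqref{eq:FBSDE}.

Conversely, given any solution, take $P_t=(t,X_t,Y_t,Z_t)$ and $y_0=Y_0$. Then $(\bar X,\bar Y)=(X,Y)$ and $D_T=0$. Parts (b) and (c) of Lemma~\ref{lem:pointwise} give $|\beta_t|\leq\kappa^2(|D_t|+|\gamma_t|)$, and so
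\begin{align*}
\E[D_t^2]+\int_t^T\E[|\gamma_s|^2]\dd s=-2\int_t^T\E[D_s\beta_s]\dd s\leq\int_t^T\Bigl(4\kappa^4\,\E[D_s^2]+\tfrac12\E[|\gamma_s|^2]\Bigr)\dd s.
\end{align*}
Gronwall's inequality yields $D=0$ and then $\gamma_t=0$ almost everywhere. By Lemma~\ref{lem:pointwise}(c), $P_t=U(t,X_t)$ almost everywhere, so $X$ is the solution of~\eqref{eq:SDE}.
\end{proof}

\section{The A-Posteriori Estimate for the Deep BSDE Method}\label{sec:result}
Consider a grid $\pi=\{0=t_0<\dots<t_N=T\}$. We write $\Delta_i\coloneqq t_{i+1}-t_i$, $\Delta W_i\coloneqq W_{t_{i+1}}-W_{t_i}$, $|\pi|\coloneqq\max_i\Delta_i$ and $\Pi(t)\coloneqq\max\{t_i\in\pi:t_i\leq t\}$. A \emph{control} is a tuple $\eta=(y_0,\zeta_0,\dots,\zeta_N)$, where $y_0\in\R$ and each $\zeta_i$ is a square-integrable, $\mathcal F_{t_i}$-measurable random variable in $(\R^d)^*$. The associated Euler scheme is
\begin{align}\label{eq:Euler}
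\left\{\begin{aligned}
X^{\eta,\pi}_0&\coloneqq x_0,\qquad Y^{\eta,\pi}_0\coloneqq y_0,\qquad Z^{\eta,\pi}_{t_i}\coloneqq\zeta_i,\\
X^{\eta,\pi}_{t_{i+1}}&\coloneqq X^{\eta,\pi}_{t_i}+b(t_i,X^{\eta,\pi}_{t_i},Y^{\eta,\pi}_{t_i},\zeta_i)\Delta_i+\sigma(t_i,X^{\eta,\pi}_{t_i},Y^{\eta,\pi}_{t_i})\Delta W_i,\\
Y^{\eta,\pi}_{t_{i+1}}&\coloneqq Y^{\eta,\pi}_{t_i}+F(t_i,X^{\eta,\pi}_{t_i},Y^{\eta,\pi}_{t_i},\zeta_i)\Delta_i+\zeta_i\Delta W_i,
\end{aligned}\right.
\end{align}
and all three processes are kept constant on each interval $[t_i,t_{i+1})$. As in~\cite{BF}, the terminal loss and the squared error are
\begin{align*}
\mathcal L_{\eta,\pi}&\coloneqq\E\bigl[|Y^{\eta,\pi}_T-g(X^{\eta,\pi}_T)|^2\bigr],\\
\mathcal E_{\eta,\pi}&\coloneqq\sup_{t\in[0,T]}\E\bigl[|X_t-X^{\eta,\pi}_t|^2\bigr]+\max_{t_i\in\pi}\E\bigl[|Y_{t_i}-Y^{\eta,\pi}_{t_i}|^2\bigr]\\
&\qquad+\E\biggl[\int_0^T\bigl(|Y_t-Y^{\eta,\pi}_t|^2+|Z_t-Z^{\eta,\pi}_t|^2\bigr)\dd t\biggr].
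\end{align*}

\begin{theorem}\label{thm:main}
There is a constant $C\geq1$, depending only on $K$ and $T$, such that
\begin{align*}
\mathcal E_{\eta,\pi}\leq C\bigl(\mathcal L_{\eta,\pi}+|\pi|\bigr)
\end{align*}
for every grid with $|\pi|\leq1/C$ and every control $\eta$.
\end{theorem}

\begin{cor}[{Bender and Flierl~\cite[Theorem~3.1]{BF}}]\label{cor:BF}
Suppose that \cite[Assumptions~2.1 and~2.4]{BF} hold with H\"older exponent $\alpha$, and let $K_\rho,H_\rho>0$. Let $\rho\colon[0,T]\times\R^d\to(\R^d)^*$ satisfy
\begin{align*}
|\rho(t,x)|\leq K_\rho,\qquad|\rho(t,x)-\rho(t',x')|\leq H_\rho\bigl(|t-t'|^{1/2}+|x-x'|\bigr)
\end{align*}
for all arguments, and run~\eqref{eq:Euler} with any $y_0\in\R$ and $\zeta_i=\rho(t_i,X^{\eta,\pi}_{t_i})$. If $|\pi|\leq(C(1+K_\rho^4))^{-1}$, with $C$ from Theorem~\ref{thm:main}, then
\begin{align*}
\mathcal E_{\eta,\pi}\leq C\Bigl(\mathrm e^{CK_\rho^4}\mathcal L_{\eta,\pi}+\mathrm e^{C(K_\rho^2+H_\rho^2)}\bigl(|\pi|+|\pi|^\alpha\bigr)\Bigr).
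\end{align*}
\end{cor}
\begin{proof}
Our standing assumptions hold by Remark~\ref{rem:assumptions}. Each $\zeta_i$ is bounded and $\mathcal F_{t_i}$-measurable, and $|\pi|\leq1/C$. Hence Theorem~\ref{thm:main} applies, and both exponential factors are at least $1$.
\end{proof}

\begin{remark}
\begin{itemize}
\item[(a)] Bender and Flierl point out in \cite[Remark~3.4]{BF} that their bound may deteriorate if the Lipschitz constants of the trained networks grow as the grid is refined, and that one network per time step need not meet their regularity requirements. Neither issue affects Theorem~\ref{thm:main}. It covers $\zeta_i=\rho_i(X^{\eta,\pi}_{t_i},Y^{\eta,\pi}_{t_i})$ for arbitrary Borel functions $\rho_i$ of at most linear growth, since such $\zeta_i$ are square-integrable by induction.
\item[(b)] The order $|\pi|$ cannot be improved, and some restriction on the mesh size is necessary. To see this, let $d=T=1$, $b=0$, $\sigma=1$, $F(t,x,y,z)=-y$ and $g=0$, so that $u=0$, and take all $\zeta_i=0$. For $y_0=0$ and any grid, $\mathcal L_{\eta,\pi}=0$ and $\mathcal E_{\eta,\pi}=|\pi|$. For $N=1$ and any $y_0$, the loss vanishes again, whereas $\mathcal E_{\eta,\pi}\geq y_0^2$.
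\end{itemize}
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
\subsection{Backward Estimate for the Defect}
Fix a grid with $|\pi|\leq1$ and a control $\eta$. We use \eqref{eq:bar} and~\eqref{eq:Ito} with the step process
\begin{align*}
P_t\coloneqq\bigl(\Pi(t),X^{\eta,\pi}_t,Y^{\eta,\pi}_t,Z^{\eta,\pi}_t\bigr),
\end{align*}
which is square-integrable by induction over~\eqref{eq:Euler}. Then $(\bar X,\bar Y)$ agrees with $(X^{\eta,\pi},Y^{\eta,\pi})$ on the grid. In particular,
\begin{align}\label{eq:grid}
D_{t_i}=Y^{\eta,\pi}_{t_i}-u(t_i,X^{\eta,\pi}_{t_i})\quad\text{and}\quad\E[D_T^2]=\mathcal L_{\eta,\pi}.
\end{align}
Since $P_t$ is $\mathcal F_{\Pi(t)}$-measurable, we also have
\begin{align}\label{eq:increment}
\E\bigl[|\bar X_t-X^{\eta,\pi}_t|^2\bigr]=(t-\Pi(t))^2\,\E\bigl[|b(P_t)|^2\bigr]+(t-\Pi(t))\,\E\bigl[|\sigma(P_t)|^2\bigr]\leq2K^2|\pi|.
\end{align}
We estimate the defect together with
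\begin{align*}
\delta_t\coloneqq\delta\bigl(P_t,U(t,\bar X_t)\bigr),
\end{align*}
which measures how far the scheme is from the graph of $(u,v)$.

\begin{lem}\label{lem:backward}
Let
\begin{align*}
c_1\coloneqq12K^2\kappa^2\quad\text{and}\quad c_2\coloneqq(1+4c_1)(1+T)\,\mathrm e^{10c_1^2T}.
\end{align*}
If $|\pi|\leq(10c_1^2)^{-1}$, then
\begin{align*}
\max_{t_i\in\pi}\E[D_{t_i}^2]+\int_0^T\E[\delta_t^2]\dd t\leq c_2\bigl(\mathcal L_{\eta,\pi}+|\pi|\bigr).
\end{align*}
\end{lem}
\begin{proof}
Abbreviate
\begin{align*}
a_i\coloneqq\E[D_{t_i}^2],\qquad m_i\coloneqq\int_{t_i}^{t_{i+1}}\E[|\gamma_t|^2]\dd t,\qquad\varepsilon_i\coloneqq\int_{t_i}^{t_{i+1}}\E[\delta_t^2]\dd t.
\end{align*}
For $t\in[t_i,t_{i+1})$, Lemma~\ref{lem:pointwise}(c) and~\eqref{eq:grid} give
\begin{align*}
\delta_t\leq\kappa\bigl(|\pi|^{1/2}+|\bar X_t-X^{\eta,\pi}_t|+|D_{t_i}|+|\gamma_t|\bigr).
\end{align*}
We square, integrate and use~\eqref{eq:increment} to obtain
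\begin{align}\label{eq:distance}
\varepsilon_i\leq c_1\bigl(\Delta_i|\pi|+\Delta_ia_i+m_i\bigr).
\end{align}
By~\eqref{eq:Ito}, $D_{t_{i+1}}=A+B$ with
\begin{align*}
A\coloneqq D_{t_i}+\int_{t_i}^{t_{i+1}}\gamma_t\dd W_t\quad\text{and}\quad B\coloneqq\int_{t_i}^{t_{i+1}}\beta_t\dd t.
\end{align*}
The two summands of $A$ are orthogonal, so $\E[A^2]=a_i+m_i$ by It\^o's isometry. The Cauchy--Schwarz inequality and Lemma~\ref{lem:pointwise}(b) give $\E[B^2]\leq c_1\Delta_i\varepsilon_i$. Now apply
\begin{align*}
(A+B)^2\geq A^2+2AB\geq(1-\theta)A^2-\theta^{-1}B^2
\end{align*}
with $\theta\coloneqq4c_1^2\Delta_i\leq\frac12$, and then bound $m_i$ from below by~\eqref{eq:distance}:
\begin{align}\label{eq:step}
a_{i+1}\geq(1-4c_1^2\Delta_i)a_i+\frac{m_i}2-\frac{\varepsilon_i}{4c_1}
\geq(1-5c_1^2\Delta_i)a_i+\frac{\varepsilon_i}{4c_1}-\Delta_i|\pi|.
\end{align}
Put $w_i\coloneqq\prod_{j<i}(1-5c_1^2\Delta_j)^{-1}$. Since $(1-s)^{-1}\leq\mathrm e^{2s}$ for $s\in[0,\frac12]$, we have $1\leq w_i\leq\mathrm e^{10c_1^2T}$. Multiply~\eqref{eq:step} by $w_{i+1}$ and sum over $i=k,\dots,N-1$. The terms $w_ia_i$ telescope, which leaves
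\begin{align*}
a_k+\frac1{4c_1}\sum_{i=k}^{N-1}\varepsilon_i\leq\mathrm e^{10c_1^2T}\bigl(a_N+T|\pi|\bigr),\qquad k=0,\dots,N.
\end{align*}
As $a_N=\mathcal L_{\eta,\pi}$, the assertion follows.
\end{proof}

\subsection{Forward Comparison with the True Solution}
Theorem~\ref{thm:wellposed}, Lemma~\ref{lem:pointwise}(a) and the triangle inequality through the point $U(t,\bar X_t)$ yield
\begin{align}\label{eq:triangle}
\delta\bigl((t,X_t,Y_t,Z_t),P_t\bigr)=\delta\bigl(U(t,X_t),P_t\bigr)\leq\kappa|X_t-\bar X_t|+\delta_t.
\end{align}

\begin{lem}\label{lem:forward}
Let $c_3\coloneqq4(1+T)K^2\,\mathrm e^{4T(1+T)K^2\kappa^2}$. Then
\begin{align*}
\sup_{t\in[0,T]}\E\bigl[|X_t-\bar X_t|^2\bigr]\leq c_3\int_0^T\E[\delta_t^2]\dd t.
\end{align*}
\end{lem}
\begin{proof}
Subtract the equation for $\bar X$ in~\eqref{eq:bar} from~\eqref{eq:SDE}. The Cauchy--Schwarz inequality, It\^o's isometry, Assumption~\ref{ass:coeff} and~\eqref{eq:triangle} show that
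\begin{align*}
\E\bigl[|X_t-\bar X_t|^2\bigr]&\leq2(1+T)K^2\int_0^t\E\bigl[\delta(U(s,X_s),P_s)^2\bigr]\dd s\\
&\leq4(1+T)K^2\int_0^t\Bigl(\kappa^2\,\E\bigl[|X_s-\bar X_s|^2\bigr]+\E[\delta_s^2]\Bigr)\dd s.
\end{align*}
The left-hand side is bounded in $t$, because $b$ and $\sigma$ are bounded. So Gronwall's inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $|\pi|\leq(10c_1^2)^{-1}$. The three parts of $\mathcal E_{\eta,\pi}$ are controlled pathwise by
\begin{align*}
|X_t-X^{\eta,\pi}_t|&\leq|X_t-\bar X_t|+|\bar X_t-X^{\eta,\pi}_t|,\\
|Y_{t_i}-Y^{\eta,\pi}_{t_i}|&\leq K|X_{t_i}-\bar X_{t_i}|+|D_{t_i}|,\\
|Y_t-Y^{\eta,\pi}_t|+|Z_t-Z^{\eta,\pi}_t|&\leq\kappa|X_t-\bar X_t|+\delta_t.
\end{align*}
The second line comes from $Y_{t_i}=u(t_i,X_{t_i})$ and~\eqref{eq:grid}, and the third from~\eqref{eq:triangle}. After squaring, \eqref{eq:increment} leads to
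\begin{align*}
\mathcal E_{\eta,\pi}\leq2(1+K^2+\kappa^2T)\sup_{t\in[0,T]}\E\bigl[|X_t-\bar X_t|^2\bigr]+2\max_{t_i\in\pi}\E[D_{t_i}^2]+2\int_0^T\E[\delta_t^2]\dd t+4K^2|\pi|.
\end{align*}
By Lemmas~\ref{lem:backward} and~\ref{lem:forward}, the theorem holds with
\begin{align*}
C\coloneqq\max\bigl\{10c_1^2,\;2(1+K^2+\kappa^2T)c_2c_3+2c_2+4K^2\bigr\},
\end{align*}
which depends only on $K$ and $T$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BF} C.~Bender and B.~S.~Flierl. A deep BSDE method for a class of strongly coupled FBSDEs. arXiv:2609.29285, 2026.

\bibitem{BS} C.~Bender and J.~Steiner. A posteriori estimates for backward SDEs. \emph{SIAM/ASA J. Uncertain. Quantif.} 1 (2013), 139--163.

\bibitem{CLX} X.~Cheng, Y.~Li and W.~Xiong. Deep truncated FBSDE method for high-dimensional nonlinear PDEs and fully coupled FBSDEs. arXiv:2609.39616, 2026.

\bibitem{CZ} J.~Cvitani\'c and J.~Zhang. The steepest descent method for forward-backward SDEs. \emph{Electron. J. Probab.} 10 (2005), 1468--1495.

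\bibitem{DM} F.~Delarue and S.~Menozzi. A forward-backward stochastic algorithm for quasi-linear PDEs. \emph{Ann. Appl. Probab.} 16 (2006), 140--184.

\bibitem{EHJ} W.~E, J.~Han and A.~Jentzen. Deep learning-based numerical methods for high-dimensional parabolic partial differential equations and backward stochastic differential equations. \emph{Commun. Math. Stat.} 5 (2017), 349--380.

\bibitem{HJE} J.~Han, A.~Jentzen and W.~E. Solving high-dimensional partial differential equations using deep learning. \emph{Proc. Natl. Acad. Sci. USA} 115 (2018), 8505--8510.

\bibitem{HL} J.~Han and J.~Long. Convergence of the deep BSDE method for coupled FBSDEs. \emph{Probab. Uncertain. Quant. Risk} 5 (2020). arXiv:1811.01165.

\bibitem{JL} Y.~Jiang and J.~Li. Convergence of the deep BSDE method for FBSDEs with non-Lipschitz coefficients. \emph{Probab. Uncertain. Quant. Risk} 6 (2021). arXiv:2101.01869.

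\bibitem{MPY} J.~Ma, P.~Protter and J.~Yong. Solving forward-backward stochastic differential equations explicitly -- a four step scheme. \emph{Probab. Theory Related Fields} 98 (1994), 339--359.

\bibitem{NHO} B.~Negyesi, Z.~Huang and C.~W.~Oosterlee. Generalized convergence of the deep BSDE method: a step towards fully-coupled FBSDEs and applications in stochastic control. arXiv:2403.18552.

\bibitem{RSZ} C.~Reisinger, W.~Stockinger and Y.~Zhang. A posteriori error estimates for fully coupled McKean--Vlasov forward-backward SDEs. \emph{IMA J. Numer. Anal.} 44 (2024). arXiv:2007.07731.

\bibitem{TT} D.~Talay and L.~Tubaro. Expansion of the global error for numerical schemes solving stochastic differential equations. \emph{Stochastic Anal. Appl.} 8 (1990), 483--509.

\bibitem{Zhang} X.~Zhang. A posteriori error analysis for decoupled neural approximations of fully coupled FBSDEs with control mismatch. arXiv:2606.29474, 2026.
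\end{thebibliography}

\end{document}
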